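\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\dif{\mathrm{d}}
\def\cL{\mathcal{L}}
\def\mR{\mathbb{R}}
\def\mW{\mathbb{W}}
\def\mX{\mathbb{X}}
\def\Re{\operatorname{Re}}

\title[Upwind differences and semi-linear PIDE]
{Upwind differences and semi-linear partial integro-differential
equations with an arbitrary L\'evy generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R09, 60G51, 35B50}
\keywords{L\'evy generator, maximum principle, upwind difference,
fractal Burgers equation}

\begin{document}

\begin{abstract}
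In this article we give a short and elementary proof of X.~Zhang's theorem on
systems of nonlinear transport equations perturbed by an arbitrary L\'evy
generator. For bounded Lipschitz data there is a unique maximal weak solution,
it preserves nonnegativity, and it is global when the generator is
nondegenerate of order greater than one. We replace the gradient by a one-sided
difference quotient, for which the maximum principle follows at once from
Duhamel's formula. This principle yields all the a priori bounds and a single
comparison estimate, which gives both existence and uniqueness. Neither
stochastic equations nor compactness arguments are used. For global existence,
a lower bound on the symbol suffices.
\end{abstract}

\maketitle

\section{Introduction}

Consider the following system for a function
$u:\mR_+\times\mR^d\to\mR^k$:
\begin{equation}\label{PDE}
\partial_tu_t=\cL u_t+G^i_t(x,u_t)\partial_iu_t+F_t(x,u_t),
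\qquad t\geq0,\quad u_0=\varphi,
\end{equation}
where $\cL$ is the generator of a L\'evy process, acting on each component, and
$G,F,\varphi$ are bounded and Lipschitz. After a truncation of $G$, this
includes the multi-dimensional fractal Burgers equation
$\partial_tu=\Delta^{\alpha/2}u-u\cdot\nabla u$ (cf.~\cite{BFW,KNS}). When
$\cL$ regularizes at an order greater than one, equations of this kind are
usually solved by combining Duhamel's formula with a maximum principle
(cf.~\cite{DI,KW,JR}). A general $\cL$ need not regularize at all, and then
Duhamel's formula cannot recover the derivative lost in the transport term.

Zhang \cite[Theorem 4.2]{Zh1} proved that (\ref{PDE}) has nevertheless a unique
maximal weak solution for every $\cL$, and that this solution is global in the
subcritical case. His proof, the only one known to us in this generality, is
probabilistic. It solves a stochastic functional differential equation whose
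drift contains a conditional expectation, establishes the Markov property and
the $L^p$-differentiability of its solutions, and derives (\ref{PDE}) for smooth
coefficients. The coefficients are then approximated, and a second iteration
handles the dependence of $F$ on $u$. Uniqueness uses the Feynman--Kac formula,
duality and the Jacobian of a stochastic flow. Global existence uses a gradient
estimate for L\'evy processes with drift from \cite{Zh2}, which in turn relies on
the heat kernel bounds of \cite{SSW}.

Our aim is to prove the whole theorem from the definition of the L\'evy
semigroup $P_t$. The idea is as follows. A constant drift can be moved into
$\cL$, so we may suppose that all $G^i\geq0$. Now replace $\partial_i$ by
\[
D^\eps_if(x):=\frac{f(x+\eps e_i)-f(x)}{\eps},\qquad\eps>0.
\]
No derivative is lost any more, and Picard iteration solves the modified
equation. Moreover, if $\beta^i\geq0$ are bounded and $\lambda$ is large, then
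\begin{equation}\label{key}
\lambda w+\beta^iD^\eps_iw\leq\lambda\sup w
\end{equation}
for every bounded real function $w$, because the left-hand side is a combination
of values of $w$ with nonnegative weights of total mass $\lambda$. Together with
the positivity of $P_t$, this gives a maximum principle which does not depend on
$\eps$. We apply it three times:
\begin{itemize}
\item to $u$, which gives the uniform bound and nonnegativity;
\item to $u(\cdot+h)-u$, which gives the Lipschitz bound;
\item to the mollified difference of two solutions with steps
$\eps,\eps'\geq0$, which shows that their distance is
$O(\sqrt{\eps\vee\eps'})$.
\end{itemize}
In the last estimate the step $0$ stands for equation (\ref{PDE}) itself. Thus
the convergence of the approximations and the uniqueness of weak solutions are
one and the same inequality.

The individual devices are classical. Upwind differences for quasi-linear
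systems go back to Courant, Isaacson and Rees \cite{CIR}, and adding $\lambda w$
to both sides is the uniformization trick for Markov chains. The commutator bound
for mollifiers is the simplest case of Friedrichs' lemma \cite{Fr}. Balancing the
step against a regularization parameter to obtain the rate $1/2$ is due to
Kuznetsov \cite{Ku} and Crandall and Lions \cite{CL}; for monotone schemes for
scalar equations with L\'evy operators, see \cite{BJK,CJ}. The passage from a
gradient estimate for $P_t$ to global existence is the standard subcritical
argument (cf.~\cite{DI,JR}). Our contribution is to arrange these devices into a
direct proof of Zhang's theorem.

In Section~\ref{sec2} we prove the two facts about $P_t$ that we need: Duhamel's
formula for weak solutions, and a gradient estimate, used only for global
existence. In Section~\ref{sec3} we state and prove the theorem. The results of
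\cite{Zh1} on stochastic functional differential equations are neither used nor
reproved.

The following conventions are in force. Time runs forward; the substitution
$t\mapsto-t$ gives the backward equation of \cite{Zh1}. Repeated indices are
summed from $1$ to $d$. We write $\|f\|$ for the supremum norm, $[f]$ for the
Lipschitz constant, and $\langle f,\psi\rangle:=\int f\psi\,\dif x$. Constants
$C$ may vary from line to line.

\section{L\'evy semigroups: Duhamel's formula and a gradient estimate}
\label{sec2}

\subsection{Notation and standard facts}

Let $b\in\mR^d$, let $A=(a_{ij})$ be symmetric and nonnegative definite, and let
$\nu$ be a measure on $\mR^d\setminus\{0\}$ with
$\int1\wedge|z|^2\,\nu(\dif z)<\infty$. The associated generator and symbol are
\begin{align*}
\cL f(x)&=\tfrac12a_{ij}\partial_i\partial_jf(x)+b_i\partial_if(x)
+\int\bigl[f(x+z)-f(x)-1_{|z|<1}z_i\partial_if(x)\bigr]\nu(\dif z),\\
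\Psi(\xi)&=-\tfrac12\xi\cdot A\xi+\mathrm{i}b\cdot\xi
+\int\bigl[e^{\mathrm{i}\xi\cdot z}-1-1_{|z|<1}\mathrm{i}\xi\cdot z\bigr]
\nu(\dif z).
\end{align*}
Let $\mu_t$ be the probability measure with
$\hat\mu_t(\xi):=\int e^{\mathrm{i}\xi\cdot y}\mu_t(\dif y)=e^{t\Psi(\xi)}$, and
put $P_tf(x):=\int f(x+y)\mu_t(\dif y)$. Then $P_t$ preserves order and
constants, commutes with convolutions, and increases neither $\|f\|$ nor $[f]$.
If $f$ and all its derivatives are bounded, then
\begin{equation}\label{Dynkin}
P_tf-f=\int_0^tP_s\cL f\,\dif s=\int_0^t\cL P_sf\,\dif s.
\end{equation}
This is \cite[Theorem 31.5]{Sa} for compactly supported $f$, and it extends by
cut-off and dominated convergence. The adjoint $\cL^*$ is obtained by reflecting
$b$ and $\nu$. By Taylor's formula, $\cL^*\psi\in L^1$ for
$\psi\in C_0^\infty(\mR^d)$.

\subsection{Duhamel's formula}

Let $w,g$ be bounded Borel functions on $[0,\tau]\times\mR^d$. We say that
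\begin{equation}\label{lin}
\partial_tw=\cL w+g
\end{equation}
if, for all $t\in[0,\tau]$ and $\psi\in C_0^\infty(\mR^d)$,
\begin{equation}\label{weak}
\langle w_t,\psi\rangle=\langle w_0,\psi\rangle
+\int_0^t\bigl(\langle w_s,\cL^*\psi\rangle+\langle g_s,\psi\rangle\bigr)\dif s.
\end{equation}
All equations below are understood in this sense, componentwise. The relation
(\ref{lin}) is linear in $(w,g)$. It is preserved by translation in $x$, by
convolution with a function in $C_0^\infty$, and by restriction to, or
concatenation of, time intervals.

\begin{lemma}\label{Duh}
Let $\lambda\geq0$. Equation \eqref{lin} holds if and only if, for every
$t\in[0,\tau]$ and almost every $x$,
\begin{equation}\label{mild}
e^{\lambda t}w_t=P_tw_0+\int_0^te^{\lambda s}P_{t-s}(\lambda w_s+g_s)\,\dif s.
\end{equation}
\end{lemma}

\begin{proof}
By the product rule, $(w,g)$ satisfies (\ref{weak}) if and only if
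$(e^{\lambda t}w,e^{\lambda t}(\lambda w+g))$ does. So let $\lambda=0$. For
$\rho\in C_0^\infty$ put $v:=w*\rho$ and $f:=g*\rho$; all space derivatives of
$v$ and $f$ are bounded. Testing with $\rho(x-\cdot)$, we see that (\ref{weak})
and (\ref{mild}) are respectively equivalent to the validity, for all $\rho$, of
the pointwise identities
\[
\text{(a)}\quad v_t=v_0+\int_0^t(\cL v_r+f_r)\,\dif r,
\qquad\qquad
\text{(b)}\quad v_t=P_tv_0+\int_0^tP_{t-r}f_r\,\dif r.
\]
If (a) holds, then Fubini's theorem and (\ref{Dynkin}) give
\begin{align*}
\int_0^tP_{t-s}\cL v_s\,\dif s
&=(P_t-I)v_0+\int_0^t(P_{t-r}-I)(\cL v_r+f_r)\,\dif r\\
&=P_tv_0-v_t+\int_0^tP_{t-r}(\cL v_r+f_r)\,\dif r,
\end{align*}
which is (b). If (b) holds, then in the same way
\[
\int_0^t\cL v_s\,\dif s=(P_t-I)v_0+\int_0^t(P_{t-r}-I)f_r\,\dif r
=v_t-v_0-\int_0^tf_r\,\dif r.\qedhere
\]
\end{proof}

\subsection{A gradient estimate}

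We consider the following nondegeneracy condition:
\begin{itemize}
\item[(\textbf{H}$_\alpha$)] For some $c>0$ and all sufficiently large $|\xi|$,
we have $-\Re\Psi(\xi)\geq c|\xi|^\alpha$.
\end{itemize}
Under a two-sided bound, Schilling, Sztonyk and Wang \cite[Theorem 1.3]{SSW}
proved the next estimate with the sharp exponent $\gamma=1/\alpha$. Like them, we
discard large jumps and differentiate the characteristic function. Since we can
afford a small loss in the exponent, one frequency cut-off replaces their scaling
analysis.

\begin{lemma}\label{Grad}
Assume \textup{(\textbf{H}$_\alpha$)} for some $\alpha\in(0,2]$, and let
$\gamma>1/\alpha$. There is a constant $C$ such that, for all bounded Borel $f$
and $t\in(0,1]$,
\[
[P_tf]\leq Ct^{-\gamma}\|f\|.
\]
\end{lemma}

\begin{proof}
The jumps with $|z|\geq1$ contribute a bounded term to $\Psi$, and a factor of
$P_t$ which is a contraction for $\|\cdot\|$. We may therefore assume that $\nu$
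is carried by the unit ball. Then $\Psi$ is smooth, each of its derivatives is
$O((1+|\xi|)^2)$, and for every multi-index $\sigma$,
\begin{equation}\label{symb}
\bigl|\partial^\sigma e^{t\Psi(\xi)}\bigr|
\leq C_\sigma(1+|\xi|)^{2|\sigma|}e^{-ct|\xi|^\alpha},
\qquad \xi\in\mR^d,\ t\in(0,1].
\end{equation}
Hence $\mu_t$ has a Schwartz density $p_t$, and it suffices to show that
$\|\partial_jp_t\|_{L^1}\leq Ct^{-\gamma}$.

Fix a Schwartz function $\theta$ with $\hat\theta=1$ on the unit ball. Put
$R:=t^{-\gamma}\geq1$ and $\theta_R:=R^d\theta(R\,\cdot)$, and write
$\partial_jp_t=p_t*\partial_j\theta_R+q$. The first term has $L^1$-norm at most
$R\|\partial_j\theta\|_{L^1}$. The Fourier transform of the second,
\[
\hat q(\xi)=-\mathrm{i}\xi_j\bigl(1-\hat\theta(\xi/R)\bigr)e^{t\Psi(\xi)},
\]
vanishes for $|\xi|\leq R$. For $|\xi|\geq R$ we have $t\geq|\xi|^{-1/\gamma}$.
So (\ref{symb}) gives, with $C$ independent of $t$,
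\[
|\partial^\sigma\hat q(\xi)|
\leq C(1+|\xi|)^{2d+1}\exp\bigl(-c|\xi|^{\alpha-1/\gamma}\bigr),
\qquad|\sigma|\leq d.
\]
As $\alpha>1/\gamma$, the right-hand side is square integrable. By the
Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\|q\|_{L^1}\leq C\|(1+|x|)^dq\|_{L^2}
\leq C\sum_{|\sigma|\leq d}\|\partial^\sigma\hat q\|_{L^2}\leq C\leq CR.
\qedhere
\]
\end{proof}

\section{Semi-linear partial integro-differential equation: Maximal weak
solutions}\label{sec3}

Throughout this section $\cL$ is arbitrary, $\varphi$ belongs to the space
$\mW^{1,\infty}$ of bounded Lipschitz maps from $\mR^d$ to $\mR^k$, and
\[
G:\mR_+\times\mR^d\times\mR^k\to\mR^d,\qquad
F:\mR_+\times\mR^d\times\mR^k\to\mR^k
\]
are bounded Borel functions such that, for some $K>0$ and all $t,x,x',u,u'$,
\begin{equation}\label{Lip}
\sum_{i}|G^i_t(x,u)-G^i_t(x',u')|+|F_t(x,u)-F_t(x',u')|
\leq K(|x-x'|+|u-u'|).
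\end{equation}
Let $\mX_\tau$ be the set of Borel maps $u:[0,\tau]\times\mR^d\to\mR^k$ with
$\sup_{t\leq\tau}(\|u_t\|+[u_t])<\infty$. For $u\in\mX_\tau$, the functions
$t\mapsto\|u_t\|$ and $t\mapsto[u_t]$ are measurable, being suprema over rational
points. We take for $\partial_iu$ the limit of $D_i^{1/n}u$ where it exists, and
$0$ elsewhere. This is a Borel version of the weak derivative.

\begin{definition}[{\cite[Definition 4.1]{Zh1}}]
Let $T\in(0,\infty]$. A function $u$ on $[0,T)\times\mR^d$ is a \emph{maximal
weak solution} of (\ref{PDE}) if, for every $\tau<T$, it belongs to $\mX_\tau$
and satisfies (\ref{PDE}) on $[0,\tau]$ in the sense of (\ref{weak}), and if
$\lim_{t\uparrow T}[u_t]=\infty$ in case $T<\infty$.
\end{definition}

We can now state the theorem.

\begin{theorem}\label{Main}
\textup{(i) (Maximal solution)} Equation \eqref{PDE} has exactly one maximal weak
solution $u$. If $T$ is its existence time, then
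\begin{equation}\label{sup}
\|u_t\|\leq\|\varphi\|+\int_0^t\|F_s\|\,\dif s,\qquad t<T.
\end{equation}

\textup{(ii) (Nonnegativity)} If $\varphi^j\geq0$ and $F^j\geq0$ for some $j$,
then $u^j\geq0$.

\textup{(iii) (Global existence)} If \textup{(\textbf{H}$_\alpha$)} holds for
some $\alpha\in(1,2]$, then $T=\infty$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.2]{Zh1}. Global existence is asserted there in two
cases. In the first, the symbol of the jump part has real part comparable to
$|\xi|^\alpha$ at infinity, with $\alpha\in(1,2)$ (in absolute value, since that
real part is nonpositive). In the second, $b=\nu=0$ and $A$ is strictly positive.
Condition (\textbf{H}$_\alpha$) holds in both cases, with $\alpha=2$ in the
second.
\end{remark}

We begin with a normalization. Adding a constant vector to $G$ and subtracting it
from $b$ changes neither $K$ nor $\Re\Psi$. By an integration by parts, it does
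not change the weak form of (\ref{PDE}) either. Since $G$ is bounded, we assume
from now on that
\[
G^i\geq0,\qquad i=1,\ldots,d.
\]
Put $D^0_i:=\partial_i$, and consider for $\eps\geq0$ the equation
\begin{equation}\label{Eeps}
\partial_tu=\cL u+N^\eps_t(u_t),\quad u_0=\varphi,\qquad\text{where}\quad
N^\eps_t(v):=G^i_t(\cdot,v)D^\eps_iv+F_t(\cdot,v).
\end{equation}
For $\eps=0$ this is (\ref{PDE}). Note that $\|D^\eps_iv\|\leq[v]$ for all
$\eps\geq0$.

\subsection{Linear difference equation: The maximum principle}

\begin{lemma}\label{MP}
Let $\eps>0$, let $\beta^i\geq0$ and $f$ be bounded Borel functions, and let
$w\in\mX_\tau$ satisfy
\[
\partial_tw=\cL w+\beta^iD^\eps_iw+f.
\]
Let $\zeta\in\mR^k$, and let $\kappa$ be a bounded measurable function on
$[0,\tau]$. If $\zeta\cdot f_s\leq\kappa(s)$ for all $s$, then
\[
\sup_x\zeta\cdot w_t(x)\leq\sup_x\zeta\cdot w_0(x)+\int_0^t\kappa(s)\,\dif s.
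\]
In particular, if $|f_s|\leq\kappa(s)$ for all $s$, then
$\|w_t\|\leq\|w_0\|+\int_0^t\kappa(s)\,\dif s$.
\end{lemma}

\begin{proof}
Replacing $w,f$ by $\zeta\cdot w,\zeta\cdot f$, we may suppose that they are
scalar. Put $m(t):=\sup_xw_t(x)$ and $\lambda:=\eps^{-1}\sup\sum_i\beta^i$. Then,
as announced in (\ref{key}),
\[
\lambda w_s+\beta_s^iD^\eps_iw_s
=\Bigl(\lambda-\sum_i\frac{\beta_s^i}{\eps}\Bigr)w_s
+\sum_i\frac{\beta_s^i}{\eps}\,w_s(\cdot+\eps e_i)\leq\lambda m(s).
\]
By (\ref{mild}) and the continuity of $w_t$,
\[
e^{\lambda t}m(t)\leq
y(t):=m(0)+\int_0^te^{\lambda s}\bigl(\lambda m(s)+\kappa(s)\bigr)\dif s.
\]
Thus $(e^{-\lambda t}y)'\leq\kappa$ almost everywhere, and
$m(t)\leq e^{-\lambda t}y(t)\leq m(0)+\int_0^t\kappa(s)\,\dif s$. The last
assertion follows by letting $\zeta$ range over the unit vectors.
\end{proof}

\subsection{Nonlinear difference equation: Uniform bounds}

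\begin{proposition}\label{Approx}
Let $\tau:=1/(2K(1+[\varphi]))$. For every $\eps>0$, equation \eqref{Eeps} has a
solution $u\in\mX_\tau$. On $[0,\tau]$ it satisfies \eqref{sup}, assertion
\textup{(ii)} of Theorem~\ref{Main}, and
\begin{equation}\label{LipB}
1+[u_t]\leq2(1+[\varphi]).
\end{equation}
\end{proposition}

\begin{proof}
Since $\|D^\eps_iv\|\leq2\|v\|/\eps$ and $[D^\eps_iv]\leq2[v]/\eps$, we have,
with constants depending on $\eps$,
\[
\|N^\eps_t(v)\|\leq C(1+\|v\|)
\]
and, whenever $\|v\|,\|v'\|\leq R$,
\[
[N^\eps_t(v)]\leq C_R(1+[v]),\qquad
\|N^\eps_t(v)-N^\eps_t(v')\|\leq C_R\|v-v'\|.
\]
Define $u^{(0)}_t:=\varphi$ and
$u^{(n+1)}_t:=P_t\varphi+\int_0^tP_{t-s}N^\eps_s(u^{(n)}_s)\,\dif s$. By
induction, $1+\|u^{(n)}_t\|\leq(1+\|\varphi\|)e^{Ct}$. With
$R:=(1+\|\varphi\|)e^{C\tau}$, a second induction gives
\[
1+[u^{(n)}_t]\leq(1+[\varphi])e^{C_Rt},\qquad
\|u^{(n+1)}_t-u^{(n)}_t\|\leq2R\,(C_Rt)^n/n!.
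\]
Hence $u^{(n)}$ converges uniformly to some $u\in\mX_\tau$, which solves
(\ref{Eeps}) by Lemma~\ref{Duh}.

Apply Lemma~\ref{MP} to $u$, with $\beta=G(x,u)$ and $f=F(x,u)$. The choice
$\kappa(s)=\|F_s\|$ gives (\ref{sup}). Taking for $-\zeta$ the $j$th coordinate
vector and $\kappa=0$ gives (ii).

Finally, put $\ell(t):=1+[u_t]$. For $h\in\mR^d$, the function
$w:=u(\cdot+h)-u$ satisfies the equation of Lemma~\ref{MP} with
$\beta(x)=G(x+h,u(x+h))$ and
\[
f(x)=\bigl(G^i(x+h,u(x+h))-G^i(x,u(x))\bigr)D^\eps_iu(x)
+F(x+h,u(x+h))-F(x,u(x)).
\]
By (\ref{Lip}), $|f_s|\leq K\ell(s)^2|h|$. Dividing the conclusion of the lemma
by $|h|$ and taking the supremum over $h\neq0$, we obtain
\[
\ell(t)\leq y(t):=\ell(0)+K\int_0^t\ell(s)^2\,\dif s.
\]
Then $(1/y)'\geq-K$ almost everywhere. Therefore
$1/y(t)\geq1/\ell(0)-K\tau=1/(2\ell(0))$, which proves (\ref{LipB}).
\end{proof}

\subsection{Comparison of two solutions}

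In the next statement $\tau>0$ is arbitrary, and the steps are allowed to vanish.

\begin{proposition}\label{Comp}
Let $\eta>0$ and $\eps,\eps'\in[0,\eta]$. Suppose that $u,v\in\mX_\tau$ solve
\eqref{Eeps} with steps $\eps$ and $\eps'$, respectively, and that
$[u_t],[v_t]\leq M$ on $[0,\tau]$. Then
\[
\sup_{t\leq\tau}\|u_t-v_t\|\leq C\sqrt\eta,\qquad C=C(d,K,\|G\|,M,\tau).
\]
\end{proposition}

\begin{proof}
Put $\delta:=\sqrt\eta$. Fix a smooth probability density $\rho$ supported in the
unit ball, and let a bar denote convolution in $x$ with
$\delta^{-d}\rho(\cdot/\delta)$. For Lipschitz $q$ and bounded $g$,
\begin{equation}\label{moll}
\|\bar q-q\|\leq\delta[q],\qquad
\|\overline{qg}-q\bar g\|\leq\delta[q]\|g\|,\qquad
\|D^\eps_i\bar q-D^\eta_i\bar q\|\leq C\delta[q].
\end{equation}
The first two bounds hold because $|q(x-y)-q(x)|\leq\delta[q]$ for
$|y|\leq\delta$. The third follows from
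$D^\eps_i\bar q=\int_0^1\partial_i\bar q(\cdot+r\eps e_i)\,\dif r$,
$\|\nabla^2\bar q\|\leq C[q]/\delta$ and $\eta/\delta=\delta$.

Now convolve the equation for $u$. The functions $G^i_t(\cdot,u_t)$ and
$F_t(\cdot,u_t)$ have Lipschitz constants at most $K(1+M)$. Also
$\|D^\eps_iu_t\|\leq M$ and $\overline{D^\eps_iu}=D^\eps_i\bar u$. Hence
(\ref{moll}) gives
\[
\partial_t\bar u=\cL\bar u+G^i(x,u)D^\eta_i\bar u+F(x,u)+O(\delta),
\]
where $O(\delta)$ is a Borel function bounded by $C\delta$. The same holds for
$v$. So $w:=\bar u-\bar v$ satisfies $w_0=0$ and
\[
\partial_tw=\cL w+G^i(x,u)D^\eta_iw+f,
\]
where
\[
f=\bigl(G^i(x,u)-G^i(x,v)\bigr)D^\eta_i\bar v+F(x,u)-F(x,v)+O(\delta).
\]
Since $|f_s|\leq K(1+M)\|u_s-v_s\|+C\delta$, Lemma~\ref{MP} with step $\eta>0$
yields
\[
\|u_t-v_t\|\leq2M\delta+\|w_t\|
\leq C\delta+K(1+M)\int_0^t\|u_s-v_s\|\,\dif s.
\]
Gronwall's inequality finishes the proof.
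\end{proof}

\subsection{Proof of Theorem \ref{Main}}

We treat in turn local existence, uniqueness with continuation, and global
existence.

\medskip
(\emph{Step} 1). Let $\tau=1/(2K(1+[\varphi]))$, and let $u^\eps$, $\eps>0$, be
given by Proposition~\ref{Approx}. By (\ref{LipB}) and Proposition~\ref{Comp},
$u^\eps$ converges uniformly on $[0,\tau]\times\mR^d$ as $\eps\downarrow0$. The
limit $u$ inherits (\ref{sup}), (ii) and (\ref{LipB}), so $u\in\mX_\tau$.

For each $s$, the functions $D^\eps_iu^\eps_s$ are uniformly bounded and converge
to $\partial_iu_s$ as distributions, hence weak-$*$ in $L^\infty$. The functions
$G_s(\cdot,u^\eps_s)$ and $F_s(\cdot,u^\eps_s)$ converge uniformly. Therefore,
for every $\psi\in C_0^\infty$,
\[
\langle N^\eps_s(u^\eps_s),\psi\rangle\to\langle N^0_s(u_s),\psi\rangle,
\]
boundedly in $s$. As $\cL^*\psi\in L^1$, we can pass to the limit in
(\ref{weak}). Thus $u$ solves (\ref{PDE}) on $[0,\tau]$.

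\medskip
(\emph{Step} 2). Take $\eps=\eps'=0$ in Proposition~\ref{Comp} and let
$\eta\downarrow0$. This shows that (\ref{PDE}) has at most one solution in
$\mX_\tau$, for every $\tau$. Let $T$ be the supremum of those $\tau$ for which
it has one. These solutions fit together to form a solution $u$ on $[0,T)$. Put
$\ell(t):=1+[u_t]$. Restarting Step~1 from $u_t$ at any time $t<T$, we get
\begin{equation}\label{blow}
T-t\geq\frac1{2K\ell(t)}.
\end{equation}
If $T<\infty$, this forces $\ell(t)\to\infty$ as $t\uparrow T$. So $u$ is a
maximal weak solution.

Any maximal weak solution has an existence time $T'\leq T$ and coincides with $u$
on $[0,T')$. The case $T'<T$ is impossible, since $\ell$ would be bounded on
$[0,T']$. This proves uniqueness. Finally, $\ell$ is bounded on $[0,\tau]$ for
each $\tau<T$, so finitely many successive applications of Step~1 cover
$[0,\tau]$. Each of them propagates (\ref{sup}) and nonnegativity. This proves
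(i) and (ii).

\medskip
(\emph{Step} 3). Assume (\textbf{H}$_\alpha$) with $\alpha\in(1,2]$, fix
$\gamma\in(1/\alpha,1)$, and suppose that $T<\infty$. Since $G$ and $F$ are
bounded, $\|N^0_s(u_s)\|\leq C\ell(s)$. For $(T-1)\vee0\leq t_0<t<T$,
Lemma~\ref{Duh} gives, for almost every $x$,
\[
u_t=P_{t-t_0}u_{t_0}+\int_{t_0}^tP_{t-s}N^0_s(u_s)\,\dif s.
\]
By Lemma~\ref{Grad} the right-hand side is Lipschitz. Hence the identity holds
everywhere, and
\[
\ell(t)\leq\ell(t_0)+C_1\int_{t_0}^t(t-s)^{-\gamma}\ell(s)\,\dif s,
\]
with $C_1$ independent of $t_0$ and $t$. Choose $t_0$ so close to $T$ that
$C_1(T-t_0)^{1-\gamma}/(1-\gamma)\leq1/2$. For $\tau\in(t_0,T)$, the finite
number $m:=\sup_{[t_0,\tau]}\ell$ then satisfies $m\leq\ell(t_0)+m/2$. Thus
$\ell\leq2\ell(t_0)$ on $[t_0,T)$, contrary to (\ref{blow}). This proves (iii).
\qed

\begin{thebibliography}{99}

\bibitem{BFW} P. Biler, T. Funaki and W. A. Woyczy\'nski,
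Fractal Burgers equations.
\emph{J. Differential Equations} \textbf{148} (1998), 9--46.

\bibitem{BJK} I. H. Biswas, E. R. Jakobsen and K. H. Karlsen,
Difference-quadrature schemes for nonlinear degenerate parabolic integro-PDE.
\emph{SIAM J. Numer. Anal.} \textbf{48} (2010), 1110--1135.

\bibitem{CJ} S. Cifani and E. R. Jakobsen,
On numerical methods and error estimates for degenerate fractional
convection-diffusion equations.
\emph{Numer. Math.} \textbf{127} (2014), 447--483.

\bibitem{CIR} R. Courant, E. Isaacson and M. Rees,
On the solution of nonlinear hyperbolic differential equations by finite
differences.
\emph{Comm. Pure Appl. Math.} \textbf{5} (1952), 243--255.

\bibitem{CL} M. G. Crandall and P.-L. Lions,
Two approximations of solutions of Hamilton--Jacobi equations.
\emph{Math. Comp.} \textbf{43} (1984), 1--19.

\bibitem{DI} J. Droniou and C. Imbert,
Fractal first-order partial differential equations.
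\emph{Arch. Ration. Mech. Anal.} \textbf{182} (2006), 299--331.

\bibitem{Fr} K. O. Friedrichs,
The identity of weak and strong extensions of differential operators.
\emph{Trans. Amer. Math. Soc.} \textbf{55} (1944), 132--151.

\bibitem{JR} E. R. Jakobsen and A. Rutkowski,
Towards a Schauder theory for fractional viscous Hamilton--Jacobi equations.
arXiv:2403.03884 (2024).

\bibitem{KW} G. Karch and W. A. Woyczy\'nski,
Fractal Hamilton--Jacobi--KPZ equations.
\emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 2423--2442.

\bibitem{KNS} A. Kiselev, F. Nazarov and R. Shterenberg,
Blow up and regularity for fractal Burgers equation.
\emph{Dyn. Partial Differ. Equ.} \textbf{5} (2008), 211--240.

\bibitem{Ku} N. N. Kuznetsov,
Accuracy of some approximate methods for computing the weak solutions of a
first-order quasi-linear equation.
\emph{USSR Comput. Math. Math. Phys.} \textbf{16} (1976), 105--119.

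\bibitem{Sa} K. Sato,
\emph{L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge Univ. Press, Cambridge, 1999.

\bibitem{SSW} R. L. Schilling, P. Sztonyk and J. Wang,
Coupling property and gradient estimates of L\'evy processes via the symbol.
\emph{Bernoulli} \textbf{18} (2012), 1128--1149.

\bibitem{Zh1} X. Zhang,
Stochastic functional differential equations driven by L\'evy processes and
quasi-linear partial integro-differential equations.
\emph{Ann. Appl. Probab.} \textbf{22} (2012), 2505--2538.

\bibitem{Zh2} X. Zhang,
Stochastic Lagrangian particle approach to fractal Navier--Stokes equations.
\emph{Comm. Math. Phys.} \textbf{311} (2012), 133--155.

\end{thebibliography}

\end{document}
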